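\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,mathtools,enumitem}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\pn}{pn}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\Var}{Var}

\title{Path decompositions of directed graphs under a cut condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The edges of a directed graph $D$ cannot be partitioned into fewer than $\frac12\sum_v|d^+(v)-d^-(v)|$ paths, and $D$ is called consistent if this many suffice.
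We prove that every $n$-vertex directed graph in which the out- and indegree of each vertex differ by at least $C\log n$ is consistent.
More generally, it is enough that, for every vertex set $X$, the number of edges between $X$ and its complement and the degree differences in $X$ add up to at least $C|X|\log n$.
This is best possible up to the logarithmic factor, and it involves no assumption of density, regularity or girth.

We deduce that almost all orientations of any graph of minimum degree at least $C'\log^2n$ are consistent.
Thus a conjecture of Pullman holds for almost every orientation of every regular graph of such degree.
The proof combines absorption, flows and fractional decompositions.
\end{abstract}

\maketitle

\section{Introduction}

Many decomposition problems come with a lower bound that can be read off from the degree sequence, and the main question is when this bound is attained.
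For decompositions into paths, the model result is due to Lov\'asz~\cite{Lov}: an $n$-vertex graph whose degrees are all odd needs $n/2$ paths, and $n/2$ paths always suffice, whatever the structure of the graph.
In this paper we prove a result of this kind for directed graphs.

The \emph{path number} $\pn(D)$ of a directed graph (or digraph) $D$ is the least number of directed paths whose edge sets partition $E(D)$.
The \emph{excess} of a vertex $v$ is $\ex_D(v)\coloneqq d_D^+(v)-d_D^-(v)$.
In any such partition, $\ex_D(v)$ is the number of paths starting at $v$ minus the number ending there.
Hence, as observed by Alspach and Pullman~\cite{AP},
\[
\pn(D)\geq\ex(D)\coloneqq\frac12\sum_{v\in V(D)}|\ex_D(v)|.
\]
We say that $D$ is \emph{consistent} if $\pn(D)=\ex(D)$.
Acyclic digraphs are consistent, while a directed cycle is not.
The central conjecture on this notion is attributed to Pullman (see~\cite{RW}).

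\begin{conjecture}\label{conj:Pullman}
Every orientation of a regular graph of odd degree is consistent.
\end{conjecture}

For complete graphs this is a conjecture of Alspach, Mason, and Pullman~\cite{AMP}, which contains Kelly's conjecture on Hamilton decompositions of regular tournaments.
That case was proved for large orders by Gir\~ao, Granet, K\"uhn, Lo, and Osthus~\cite{GGKLO}, following work of Lo, Patel, Skokan, and Talbot~\cite{LPST} and building on the solution of Kelly's conjecture for large tournaments~\cite{KO}.
Reid and Wayland~\cite{RW} settled the cubic case.
Patel and Y{\i}ld{\i}z~\cite{PY} proved Conjecture~\ref{conj:Pullman} for random $d$-regular graphs with $d$ fixed, and for $d$-regular graphs of girth at least $200d^2$.

Espuny D\'iaz, Patel, and Stroh~\cite{EPS} asked which digraphs are consistent in general.
The decision problem is NP-complete~\cite{deVos}, so one looks for broad sufficient conditions.
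They showed that the random digraph $D_{n,p}$ is consistent with high probability when $n^{-1/3}\log^4n\leq p\leq1-n^{-1/5}\log^{5/2}n$.
They also gave a deterministic criterion.
It requires most vertices to have absolute excess of order at least $(n\log n)^{2/5}$, and imposes four conditions on the distribution of the edges between the vertices of large positive, large negative and small excess.

The results above all rely on the way in which the edges of the digraph are arranged.
We show that a condition on the degrees alone is enough, and that logarithmic excess suffices.

\begin{theorem}\label{thm:degree}
Let $D$ be a digraph on $n\geq2$ vertices with $|\ex_D(v)|\geq10^4\log n$ for every vertex $v$.
Then, $D$ is consistent.
\end{theorem}

Our main result also allows vertices of small or zero excess, which may form the vast majority.
For $X\subseteq V(D)$, let $\partial_D(X)$ be the number of edges with exactly one endpoint in $X$, and define the \emph{boundary} of $X$ as
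\[
\bd_D(X)\coloneqq\partial_D(X)+\sum_{v\in X}|\ex_D(v)|.
\]
In a decomposition into $\ex(D)$ paths, this counts the times that a path enters, leaves, starts in or ends in $X$.

\begin{theorem}\label{thm:cut}
Let $D$ be a digraph on $n\geq2$ vertices with $\bd_D(X)\geq10^4|X|\log n$ for every $X\subseteq V(D)$.
Then, $D$ is consistent.
\end{theorem}

A condition of this form cannot be avoided.
If $D$ is consistent and $X$ spans at least $\alpha|X|^2$ edges, then $\bd_D(X)\geq2\alpha|X|$ (see Corollary~\ref{cor:sandwich}).
For a concrete example, delete $n/2$ vertex-disjoint edges from the complete digraph of even order $n\geq4$.
Every vertex then has excess $\pm1$, but there are too many edges for $n/2$ paths.
So $10^4\log n$ cannot be replaced by $1$ in either theorem, and both are best possible up to the logarithmic factor.
Theorem~\ref{thm:cut} contains the deterministic criterion of~\cite{EPS}, with $\log n$ in place of $(n\log n)^{2/5}$ and without two of its four conditions (see Remark~\ref{rem:EPS}).

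Theorem~\ref{thm:cut} also shows that a small amount of randomness makes any digraph consistent.
We say that a random digraph $D$ on a fixed vertex set has \emph{independent pairs} if the sets $E(D)\cap\{uv,vu\}$, one for each pair of vertices, are mutually independent.
Their distributions may be arbitrary and may differ from pair to pair.

\begin{theorem}\label{thm:random}
There is a constant $C$ such that the following holds.
Let $D$ be a random digraph on $n\geq2$ vertices with independent pairs, and suppose that $\sigma^2\coloneqq\min_v\Var(\ex_D(v))\geq C\log^2n$.
Then, $D$ is consistent with probability at least $1-e^{-\sigma^2/100}$.
\end{theorem}

For instance, if $G$ is any graph of minimum degree $\delta\geq C\log^2n$, then all but an $e^{-\delta/100}$ proportion of the orientations of $G$ are consistent.
Thus Conjecture~\ref{conj:Pullman} holds for almost all orientations of \emph{every} regular graph of such degree, which complements the result of~\cite{PY} on all orientations of almost every regular graph.
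Theorem~\ref{thm:random} applies equally to random subdigraphs of an arbitrary host digraph, and so includes $D_{n,p}$ whenever $np(1-p)\geq C\log^2n$.
(For optimal path decompositions of sparse undirected random graphs, see Lin and Yang~\cite{LY}.)

Our proof uses absorption.
The idea of reserving routes into and out of every vertex, and of using them to absorb an Eulerian remainder, comes from~\cite{LPST,EPS}.
Those papers decompose the remainder into cycles, and the polynomial losses there arise from fitting reserved paths to these cycles.
We avoid this step by means of two lemmas.
The first shows that flows in acyclic digraphs survive random vertex sampling.
Its proof borrows the martingale and the count of collisions that are used for directed polymers~\cite{Bol}; for other results on vertex sampling, see~\cite{CGK,CHS}.
The second gives a fractional path decomposition whose paths are spread out.
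It is a flow version of a computation from the recent proof of the Erd\H{o}s--S\'os theorem for Eulerian digraphs, found by GPT-6 Astra and presented by Mubayi and Verstraete~\cite{MV} (see also Riordan and Scott~\cite{RS}).

Section~\ref{sec:sketch} outlines the argument, and Section~\ref{sec:prel} fixes notation and collects standard tools.
We prove Theorems~\ref{thm:degree} and~\ref{thm:cut} in Section~\ref{sec:main} and Theorem~\ref{thm:random} in Section~\ref{sec:random}.
Section~\ref{sec:conclusion} discusses what remains open.

\section{Proof sketch}\label{sec:sketch}

Add to $D$ a new vertex $r$, the \emph{root}, with just enough edges to balance the degrees of every other vertex.
Our task is then to decompose the resulting Eulerian multidigraph into cycles through $r$.
The cut condition provides a flow that carries $\Omega(\log n)$ units from $r$ to each vertex, and an edge-disjoint flow that carries them back.
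We reserve these flows, so that what is left is essentially an Eulerian digraph $H$.
We then remove paths $P$ from $H$ one at a time, and close each of them through $r$ using one route from each flow.
There are three difficulties.
\begin{enumerate}[label=(\roman*)]
\item The two routes must avoid each other, and the reserved edges that we never use must also be decomposed.
\item The routes must avoid $P$, although both $P$ and the routes may be very long.
\item Each vertex can be an endpoint of only $O(\log n)$ of the paths $P$.
\end{enumerate}

For (i), we split the vertices at random into $R^-$ and $R^+$.
We show that, at the cost of a constant factor, the first flow can be routed through $R^-$ and the second through $R^+$.
The two routes are then automatically disjoint.
Moreover, every cycle in the union of the two flows passes through $r$, so the unused edges cause no trouble.

For (ii) and (iii), we draw $P$ at random from a fractional path decomposition of what remains of $H$.
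This decomposition puts only constant weight on the paths starting or ending at any one vertex, apart from a term that corrects its current imbalance.
This gives (iii).
It also has the property that $P$ contains any given set $U$ with probability at most $2^{1-|U|}$.
Every vertex has $\Omega(\log n)$ unused edges in each flow, so it almost always has one that avoids $P$.
As the flows are acyclic, the routes can then be found greedily, which gives (ii).

\section{Preliminaries}\label{sec:prel}

\subsection{Basic definitions and notation}

A \emph{digraph} has no loops and at most one edge $uv$ for each ordered pair $(u,v)$; a \emph{multidigraph} may have parallel edges.
Paths and cycles are directed and repeat no vertex, and a path may consist of a single vertex.
We write $N^+(v)$ and $N^-(v)$ for the out- and inneighbourhood of $v$.
For a vertex set $X$, we write $e(X)$ for the number of edges inside $X$, and $d^+(X)$ for the number of edges leaving $X$.
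We set $\ex^+(v)\coloneqq\max\{\ex(v),0\}$ and $\ex^-(v)\coloneqq\max\{-\ex(v),0\}$.
A multidigraph is \emph{Eulerian} if all its vertices have excess $0$ (it need not be connected); it can then be decomposed into cycles.
Logarithms are natural.
Throughout, $V$ is a set of $n\geq2$ vertices.

\subsection{Rooted digraphs and flows}

A \emph{rooted digraph} on $V$ is a multidigraph $G$ on $V\cup\{r\}$, where $r\notin V$, such that $G-r$ is a digraph.
Thus, parallel edges are allowed only at the \emph{root} $r$.
A \emph{root cycle} is a cycle through $r$.

\begin{definition}
For a positive integer $k$, a \emph{$k$-outflow} is a rooted digraph $B$ on $V$ such that $B-r$ is acyclic, no edge leaves $r$, and $\ex_B(v)=k$ for all $v\in V$.
A \emph{$k$-inflow} is obtained by reversing all edges of a $k$-outflow.
\end{definition}

A rooted digraph $G$ that contains a $k$-outflow satisfies $d_G^+(X)\geq k|X|$ for all $X\subseteq V$.
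The next lemma includes the converse, which is the case $j=0$.

\begin{lemma}\label{lem:flow}
Let $G$ be a rooted digraph on $V$, let $k$ be a positive integer, and let $j\coloneqq\max_{X\subseteq V}(k|X|-d_G^+(X))$.
Then, one can add $j$ edges entering $r$ to $G$ so that the result contains a $k$-outflow.
\end{lemma}

\begin{proof}
Delete the edges leaving $r$, give capacity $1$ to all other edges, and join a new source to each $v\in V$ by an edge of capacity $k$.
The cut given by the source together with $X\subseteq V$ has capacity $k(n-|X|)+d_G^+(X)$.
By the max-flow min-cut theorem~\cite{FF}, there is an integer flow of value $kn-j$ from the source to $r$.
For each $v\in V$, add one edge $vr$ for each unit of unused capacity on the edge from the source to $v$.
These $j$ edges and the edges of $G$ used by the flow give excess $k$ to every $v\in V$.
Deleting cycles until none remain yields a $k$-outflow.
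\end{proof}

\subsection{Probabilistic estimates}

We use Chernoff's bound (see~\cite[Theorem~2.3]{McD}), Azuma's inequality (see~\cite[Theorem~2.25]{JLR}), and a direct consequence of the Berry--Esseen theorem (see~\cite[Section~XVI.5]{Fel}).

\begin{lemma}\label{lem:Chernoff}
If $X$ is a sum of independent random variables with values in $[0,1]$, and $\delta\in(0,1)$, then $\mathbb P[X\leq(1-\delta)\mathbb E[X]]\leq e^{-\delta^2\mathbb E[X]/2}$.
\end{lemma}

\begin{lemma}\label{lem:Azuma}
If $X_0,\ldots,X_n$ is a martingale with $|X_i-X_{i-1}|\leq c_i$ for all $i$, and $t>0$, then $\mathbb P[|X_n-X_0|\geq t]\leq2\exp(-t^2/(2\sum_ic_i^2))$.
\end{lemma}

\begin{lemma}\label{lem:BE}
There is a constant $K$ such that, if $X$ is a sum of independent random variables with values in $[-1,1]$ and $\Var(X)>0$, then $X$ lies in any given interval of length $a$ with probability at most $K(a+1)/\sqrt{\Var(X)}$.
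\end{lemma}

\section{Optimal path decompositions of digraphs}\label{sec:main}

Throughout this section, let
\[
k\coloneqq\lceil300\log n\rceil,\qquad\text{so that}\qquad16k\leq5000\log n.
\]
We prove the following statement about rooted digraphs.

\begin{theorem}\label{thm:rooted}
Let $G$ be an Eulerian rooted digraph on $V$ with $d_G^+(X)\geq16k|X|$ for all $X\subseteq V$.
Then, $G$ can be decomposed into root cycles.
\end{theorem}

Before proving it, we derive its consequences.
It yields the upper bound in the following estimate, which holds for all digraphs.

\begin{corollary}\label{cor:sandwich}
Every digraph $D$ on $V$ satisfies
\[
\max_{X\subseteq V,\,|X|\geq2}\left(\frac{e_D(X)}{|X|-1}-\frac{\bd_D(X)}2\right)\leq\pn(D)-\ex(D)\leq\max_{X\subseteq V}\left(5000|X|\log n-\frac{\bd_D(X)}2\right).
\]
\end{corollary}

\begin{proof}
Obtain $G$ from $D$ by adding a root $r$ and, for each $v\in V$, adding $\ex_D^+(v)$ edges $rv$ and $\ex_D^-(v)$ edges $vr$.
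Then $G$ is Eulerian and $d_G^+(r)=\ex(D)$.
Exactly $\bd_D(X)$ edges of $G$ have one endpoint in a given set $X\subseteq V$, and half of them leave $X$.
Hence
\begin{equation}\label{eq:half}
\bd_D(X)/2=d_G^+(X)=d_D^+(X)+\sum_{v\in X}\ex_D^-(v).
\end{equation}

For the upper bound, let $j\coloneqq\max_{X\subseteq V}(16k|X|-\bd_D(X)/2)$.
Add to $G$ the $j$ edges given by Lemma~\ref{lem:flow} (with $16k$ in place of $k$), and add the reverse of each of them.
The result satisfies the hypotheses of Theorem~\ref{thm:rooted}, so it decomposes into $\ex(D)+j$ root cycles.
Deleting $r$ from each of them gives a decomposition of $D$ into at most $\ex(D)+j$ paths.

For the lower bound, consider a decomposition of $D$ into $\ex(D)+j$ paths, and let $X\subseteq V$.
At least $\ex_D^-(v)$ paths end at each vertex $v\notin X$, so at most $j+\sum_{v\in X}\ex_D^-(v)$ paths end in $X$.
Each maximal subpath inside $X$ either ends its path or is followed by an edge leaving $X$.
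By \eqref{eq:half}, there are at most $j+\bd_D(X)/2$ such subpaths, and each has at most $|X|-1$ edges.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:degree} and~\ref{thm:cut}]
Under the hypothesis of Theorem~\ref{thm:cut}, the upper bound in Corollary~\ref{cor:sandwich} equals $0$.
The hypothesis of Theorem~\ref{thm:degree} implies that of Theorem~\ref{thm:cut}.
\end{proof}

\begin{remark}\label{rem:EPS}\normalfont
In \cite[Theorem~1.3]{EPS}, $A^+$ is the set of vertices of excess at least $t$, and $A^0$ is the set of vertices of absolute excess less than $t$, where $t$ has order $(n\log n)^{2/5}$.
Among the hypotheses are that, for some $d\geq t$, each vertex of $A^0$ has at least $d/3$ inneighbours in $A^+$, and each vertex of $A^+$ has at most $d/3$ outneighbours in $A^0$.
For $X\subseteq V$, these two alone give
\[
\bd_D(X)\geq t|X\setminus A^0|+\frac d3\max\{|X\cap A^0|-|X\setminus A^0|,0\}\geq\frac t3|X|.
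\]
So Theorem~\ref{thm:cut} applies whenever $t\geq3\cdot10^4\log n$.
\end{remark}

\subsection{Finding absorbing structures}

\begin{definition}\label{def:abs}
An \emph{absorbing structure} in a rooted digraph $G$ on $V$ consists of a partition $V=R^-\cup R^+$, a $k$-inflow $B^-\subseteq G$ and a $k$-outflow $B^+\subseteq G$ such that
\begin{enumerate}[label=$(\mathrm A\arabic*)$]
\item $B^-$ and $B^+$ are edge-disjoint,
\item\label{A2} every edge of $B^-$ starts in $R^-\cup\{r\}$, and
\item\label{A3} every edge of $B^+$ ends in $R^+\cup\{r\}$.
\end{enumerate}
\end{definition}

The union $B^-\cup B^+$ is Eulerian.
By \ref{A2} and \ref{A3}, it has no edge from $R^+$ to $R^-$, its edges inside $R^-$ all lie in $B^-$, and its edges inside $R^+$ all lie in $B^+$.
Therefore,
\begin{equation}\label{eq:acyclic}
\text{every cycle in $B^-\cup B^+$ is a root cycle.}
\end{equation}

We obtain an absorbing structure by restricting two larger flows to complementary random sets.
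Simply deleting edges would change the excess of a vertex of degree $d$ by about $\sqrt d$, which may be far more than $k$.
We correct this by reweighting the remaining edges, and the next lemma controls the weights.
Its bound does not depend on the degrees or on the lengths of the paths in the digraph.

\begin{lemma}\label{lem:concentration}
Let $F$ be an acyclic digraph on $V$ and let $\kappa>0$.
For each $v\in V$, let $a(v)\geq0$ and $m(v)\geq d_F^+(v)+\kappa$.
Let $(\xi_u)_{u\in V}$ be independent and uniform on $\{0,2\}$, and define $z,\bar z\colon V\to[0,\infty)$ recursively by
\[
z(v)=a(v)+\frac1{m(v)}\sum_{u\in N_F^+(v)}\xi_uz(u),\qquad\bar z(v)=a(v)+\frac1{m(v)}\sum_{u\in N_F^+(v)}\bar z(u).
\]
Suppose that $\bar z(v)\leq1$ for all $v$.
Then, with probability at least $1-2ne^{-\kappa/128}$, we have $|z(v)-\bar z(v)|\leq1/4$ for all $v\in V$.
\end{lemma}

\begin{proof}
Order $V$ so that all edges of $F$ point forwards.
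Consider the random walk which, when at $w$, moves to each outneighbour of $w$ with probability $1/m(w)$, and otherwise dies.
It dies at $w$ with probability at least $\kappa/m(w)$.
Let $Q$ be its transition matrix, which is nilpotent, and let $p_v(u)$ be the $(v,u)$-entry of $Q+Q^2+\cdots$.
So $p_v(u)=0$ unless $u$ comes after $v$, in which case $p_v(u)$ is the probability that the walk from $v$ visits $u$.
The two recursions give $z-\bar z=Q((\xi-1)z)+Q(z-\bar z)$, where $(\xi-1)z$ is the pointwise product.
Hence
\begin{equation}\label{eq:expansion}
z(v)-\bar z(v)=\sum_{u\in V}p_v(u)(\xi_u-1)z(u).
\end{equation}

We claim that, for all $v\in V$,
\begin{equation}\label{eq:collisions}
\sum_{u\in V}p_v(u)^2\leq1/\kappa.
\end{equation}
The sum is the expected number of vertices other than $v$ that are visited by both of two independent walks from $v$.
Run the two walks together, always moving the one whose current vertex is earlier in the order (the first one in case of a tie), and stop as soon as one of them dies.
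Call a step a \emph{meeting} if the moving walk lands on the current vertex of the other.
Every common vertex $u\neq v$ gives a meeting, since the walk that reaches $u$ first waits there until the other arrives.
Given the past, a step from $w$ is a meeting with probability at most $1/m(w)$, and it is a death with probability at least $\kappa/m(w)$.
There is only one death, so the expected number of meetings is at most $1/\kappa$.
This proves \eqref{eq:collisions}.

Now let
\[
S_v\coloneqq\sum_{u\in V}p_v(u)(\xi_u-1)\min\{z(u),2\},
\]
and expose the variables $\xi_u$ from the last vertex to the first.
The value $z(u)$ is determined before $\xi_u$ is exposed.
So the partial sums of $S_v$ form a martingale, with differences bounded by $2p_v(u)$.
By Lemma~\ref{lem:Azuma} and \eqref{eq:collisions}, we have $\mathbb P[|S_v|\geq1/4]\leq2e^{-\kappa/128}$.

Suppose that $|S_v|<1/4$ for all $v$.
We show that $|z(v)-\bar z(v)|\leq1/4$ by backward induction along the order.
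If this holds for all $u$ after $v$, then $z(u)\leq5/4$ for all such $u$, so $z(v)-\bar z(v)=S_v$ by \eqref{eq:expansion}.
A union bound completes the proof.
\end{proof}

\begin{lemma}\label{lem:sampling}
Let $B$ be a $16k$-outflow on $V$, and let $R$ be a uniformly random subset of $V$.
Then, with probability greater than $1/2$, $B$ contains a $k$-outflow all of whose edges end in $R\cup\{r\}$.
\end{lemma}

\begin{proof}
In this proof, neighbourhoods refer to $B-r$.
Let $\rho(v)$ be the number of edges from $v$ to $r$ in $B$, let $\kappa\coloneqq2k$, and let
\[
m(v)\coloneqq d_B^+(v)+\kappa=|N^+(v)|+\rho(v)+\kappa=|N^-(v)|+16k+\kappa.
\]
Let $\xi_v\coloneqq2$ if $v\in R$ and $\xi_v\coloneqq0$ otherwise.
Define $Z$, $Y$ and $W$ recursively by
\begin{align}
m(v)Z(v)&=\kappa+\rho(v)+\sum_{u\in N^+(v)}\xi_uZ(u),\label{eq:Z}\\
m(v)Y(v)&=\sum_{u\in N^-(v)}W(u),\qquad W(v)=\frac{16k}{m(v)}+\xi_vY(v).\label{eq:Y}
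\end{align}
Let $\bar Z$ and $\bar Y$ be the solutions obtained when every $\xi_u$ is replaced by $1$.
Then $\bar Z(v)=1$ for all $v$.
Moreover, induction along the edges of $B-r$ gives
\[
\frac{16k}{m(v)}+\bar Y(v)\leq\frac{16k+|N^-(v)|}{m(v)}\leq1.
\]
Thus, Lemma~\ref{lem:concentration} applies to $Z$ on $B-r$, with $a(v)=(\kappa+\rho(v))/m(v)$.
It also applies to $Y$ on the reverse of $B-r$, with $a(v)=m(v)^{-1}\sum_{u\in N^-(v)}16k/m(u)$.
Since $4ne^{-k/64}<4/n^3\leq1/2$, with probability greater than $1/2$ all $v\in V$ satisfy
\[
\frac34\leq Z(v)\leq\frac54\qquad\text{and}\qquad0\leq W(v)\leq\frac{16k}{m(v)}+2\left(\bar Y(v)+\frac14\right)\leq\frac52.
\]
Assume that this holds.

Give each edge $uv$ of $B-r$ the weight $W(u)\xi_vZ(v)$, and each edge $ur$ of $B$ the weight $W(u)$.
All weights lie in $[0,7]$.
They vanish outside the rooted digraph $B_R$ formed by the edges of $B$ that end in $R\cup\{r\}$.
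By \eqref{eq:Z}, the total weight leaving $v\in V$ is $W(v)(m(v)Z(v)-\kappa)$.
By \eqref{eq:Y}, the total weight entering $v$ is $\xi_vZ(v)m(v)Y(v)=Z(v)(m(v)W(v)-16k)$.
The difference between the two is
\[
16kZ(v)-\kappa W(v)\geq12k-5k=7k.
\]
Summing over $v\in X$, we see that the edges leaving any set $X\subseteq V$ have total weight at least $7k|X|$.
Hence $d_{B_R}^+(X)\geq k|X|$, and $B_R$ contains a $k$-outflow by Lemma~\ref{lem:flow}.
\end{proof}

\begin{lemma}\label{lem:find}
Every rooted digraph $G$ as in Theorem~\ref{thm:rooted} contains an absorbing structure.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flow}, $G$ contains a $16k$-outflow $F^+$.
Delete the edges of $F^+$ from $G$, and then delete cycles until none remain.
In the resulting rooted digraph $F^-$, every $v\in V$ has excess $-16k$, and so has positive indegree.
No edge of $F^-$ enters $r$, as otherwise walking backwards from this edge would produce a cycle.
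Thus, $F^-$ is a $16k$-inflow.

Let $R^+$ be a uniformly random subset of $V$, and let $R^-\coloneqq V\setminus R^+$.
Apply Lemma~\ref{lem:sampling} to $F^+$ with $R^+$, and to the reverse of $F^-$ with $R^-$.
With positive probability both applications succeed, and they then give $B^+\subseteq F^+$ and $B^-\subseteq F^-$ as required.
\end{proof}

\subsection{Fractional path decompositions}

The next lemma supplies the paths that we will absorb.
The identity \eqref{eq:Russo} in its proof corresponds to the use of the Margulis--Russo formula in~\cite{MV}.
Here we read it as a conservation law, and we stop it at density $1/2$ in order to obtain \ref{F3}.

\begin{lemma}\label{lem:fractional}
Let $H$ be a digraph on $V$.
There are nonnegative weights on the paths of $H$, with total $2n+\ex(H)$, such that
\begin{enumerate}[label=$(\mathrm F\arabic*)$]
\item\label{F1} the paths containing any given edge have total weight $1$;
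\item\label{F2} for each $v\in V$, the paths starting at $v$ have total weight $2+\ex_H^+(v)$, and those ending at $v$ have total weight $2+\ex_H^-(v)$, and
\item\label{F3} for each $U\subseteq V$, the paths containing all vertices of $U$ have total weight at most $2^{1-|U|}(2n+\ex(H))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build an auxiliary network whose nodes are the pairs $(v,S)$ with $v\in V$ and $S\subseteq V\setminus\{v\}$.
One should think of $v$ as the current vertex of a path, and of $S$ as a set of vertices that the path may no longer visit.
Let $\alpha_{uv}\coloneqq1$ if $uv\in E(H)$ and $\alpha_{uv}\coloneqq0$ otherwise, and let
\[
\mu_p(S)\coloneqq p^{|S|}(1-p)^{n-1-|S|}.
\]
For each $v$, this is the distribution of a $p$-random subset of $V\setminus\{v\}$.
For all distinct $u,v\in V$ and all $S\subseteq V\setminus\{u,v\}$, the network has the following arcs, whose values depend on a parameter $p\in(0,1/2]$:
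\begin{itemize}
\item if $vu\in E(H)$, a \emph{moving arc} from $(v,S)$ to $(u,S\cup\{v\})$, of value $\mu_p(S)/(1-p)$;
\item a \emph{waiting arc} from $(v,S)$ to $(v,S\cup\{u\})$, of value $\big(1-(1-p)\alpha_{uv}-p\alpha_{vu}\big)\mu_p(S)/(1-p)$.
\end{itemize}
All values are nonnegative, and the network is acyclic since $|S|$ increases along every arc.

Fix a node $(v,S)$ and write $\mu\coloneqq\mu_p(S)$.
Each $u\notin S\cup\{v\}$ accounts for one waiting arc and $\alpha_{vu}$ moving arcs leaving $(v,S)$, of total value
\[
\frac\mu{1-p}+\mu(\alpha_{vu}-\alpha_{uv}).
\]
Each $u\in S$ accounts for the arcs entering $(v,S)$ from $(v,S\setminus\{u\})$ and from $(u,S\setminus\{u\})$.
As $\mu_p(S\setminus\{u\})/(1-p)=\mu/p$, these have total value
\[
\frac\mu p-\mu(\alpha_{vu}-\alpha_{uv}).
\]
Hence the net value leaving $(v,S)$ is
\begin{equation}\label{eq:Russo}
\mu\ex_H(v)+\mu\left(\frac{n-1-|S|}{1-p}-\frac{|S|}p\right)=\ex_H(v)\mu_p(S)-\frac{\mathrm d}{\mathrm dp}\mu_p(S).
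\end{equation}

Now average all values over $p$ uniform in $(0,1/2]$, and write $\bar\mu(S)\coloneqq2\int_0^{1/2}\mu_p(S)\,\mathrm dp$.
By \eqref{eq:Russo}, we obtain a flow in which each node $(v,S)$ has
\[
\text{supply }\ 2\mu_0(S)+\ex_H^+(v)\bar\mu(S)\qquad\text{and demand }\ 2\mu_{1/2}(S)+\ex_H^-(v)\bar\mu(S),
\]
where $\mu_0$ is the point mass at $\varnothing$.
Since the network is acyclic, this flow is a sum of weighted network paths (possibly single nodes), where the total weights starting and ending at each node equal its supply and its demand.

The first coordinates along a network path trace out a walk in $H$.
This walk is a path, because each vertex that it leaves is added to $S$ and stays there.
Give each path of $H$ the total weight of the network paths that trace it out.

The moving arcs belonging to an edge $vu$ have total value $\sum_{S\subseteq V\setminus\{u,v\}}p^{|S|}(1-p)^{n-2-|S|}=1$ for every $p$, which gives \ref{F1}.
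Summing the supplies and the demands over $S$ gives \ref{F2}, and hence the total weight.
Finally, a network path that ends at $(v,S)$ traces out a path inside $S\cup\{v\}$.
For $p\leq1/2$, a $p$-random subset of $V\setminus\{v\}$ contains $U\setminus\{v\}$ with probability at most $2^{1-|U|}$.
So the nodes $(v,S)$ with $U\subseteq S\cup\{v\}$ have total demand at most $2^{1-|U|}\sum_{v\in V}(2+\ex_H^-(v))$, which gives \ref{F3}.
\end{proof}

\subsection{Using absorbing structures}

\begin{lemma}\label{lem:use}
Every Eulerian rooted digraph $G$ on $V$ that contains an absorbing structure can be decomposed into root cycles.
\end{lemma}

\begin{proof}
Let $R^-$, $R^+$, $B^-$ and $B^+$ be as in Definition~\ref{def:abs}.
The edges of $G$ outside $B^-\cup B^+$ form an Eulerian multidigraph, which we decompose into cycles.
Set aside those that are root cycles.
The others form an Eulerian digraph $H_0$ on $V$.
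Let $M\coloneqq2n^2$ and $T\coloneqq\lceil5M\log n\rceil$, and note that
\[
T\leq6M\log n\leq12n^3\qquad\text{and}\qquad2^{-k/2}\leq n^{-100}.
\]

\smallskip\noindent\textbf{Step 1: selecting paths.}
We define random digraphs $H_0\supseteq H_1\supseteq\dots\supseteq H_T$ in $T$ rounds.
In round $i$, apply Lemma~\ref{lem:fractional} to $H_{i-1}$.
The resulting weights $w(P)$ have total at most $M$.
Select at most one path, choosing each $P$ with probability $w(P)/M$, and obtain $H_i$ from $H_{i-1}$ by deleting the edges of the selected path, if there is one.

By \ref{F1}, each remaining edge is deleted in each round with probability $1/M$.
Hence
\begin{equation}\label{eq:empty}
\mathbb P[E(H_T)\neq\varnothing]\leq n^2(1-1/M)^T\leq n^{-3}.
\end{equation}

Let $s_i(v)$ and $t_i(v)$ be the numbers of paths selected in the first $i$ rounds that start and end at $v$, respectively, and let $\ell_i(v)\coloneqq\max\{s_i(v),t_i(v)\}$.
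Since $H_0$ is Eulerian, we have $\ex_{H_i}(v)=t_i(v)-s_i(v)$.
In round $i+1$, the value $\ell_i(v)$ grows by at most $1$, and it can grow in only two ways:
\begin{itemize}
\item $s_i(v)\geq t_i(v)$, so that $\ex^+_{H_i}(v)=0$, and the selected path starts at $v$, or
\item $t_i(v)\geq s_i(v)$, so that $\ex^-_{H_i}(v)=0$, and the selected path ends at $v$.
\end{itemize}
By \ref{F2}, each of these has probability at most $2/M$ given the past.
Therefore, $\mathbb E[2^{\ell_T(v)}]\leq(1+4/M)^T\leq n^{24}$, and Markov's inequality gives
\begin{equation}\label{eq:load}
\mathbb P[\ell_T(v)>k/2\text{ for some }v\in V]\leq n^{25}2^{-k/2}\leq n^{-75}.
\end{equation}

\smallskip\noindent\textbf{Step 2: closing the paths.}
Let $B_0^-\coloneqq B^-$ and $B_0^+\coloneqq B^+$.
Alongside Step~1, and for as long as no failure has been declared, we define $B_i^-\subseteq B_{i-1}^-$ and $B_i^+\subseteq B_{i-1}^+$ such that, for all $v\in V$,
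\begin{equation}\label{eq:reserve}
\ex_{B_i^-}(v)=-(k-s_i(v))\qquad\text{and}\qquad\ex_{B_i^+}(v)=k-t_i(v).
\end{equation}
If no path is selected in round $i$, we change nothing.
Otherwise, let $P$ be the selected path, and suppose that it runs from $x$ to $y$.
We say that $P$ \emph{blocks} $v\in V$ if all inneighbours of $v$ in $B_{i-1}^-$ lie on $P$, or all outneighbours of $v$ in $B_{i-1}^+$ lie on $P$.
Here the root counts as a possible neighbour, and it never lies on $P$.
If $P$ blocks some vertex, we declare failure and abandon Step~2; Step~1 continues regardless.

Suppose that $P$ blocks no vertex.
Walk backwards from $x$ in $B_{i-1}^-$, always moving to an inneighbour that is not on $P$, until $r$ is reached.
As $B^--r$ is acyclic, this produces a path $Q^-$ from $r$ to $x$.
By \ref{A2}, its internal vertices lie in $R^-\setminus V(P)$.
In the same way, $B_{i-1}^+$ contains a path $Q^+$ from $y$ to $r$ whose internal vertices lie in $R^+\setminus V(P)$.
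Thus, $Q^-PQ^+$ is a root cycle.
We set it aside, and we obtain $B_i^-$ and $B_i^+$ by deleting the edges of $Q^-$ and $Q^+$, respectively.
This preserves \eqref{eq:reserve}.

Condition on any outcome of the first $i-1$ rounds in which there is no failure and $\ell_{i-1}(v)\leq k/2$ for all $v$.
By \eqref{eq:reserve}, each $v\in V$ has indegree at least $k/2$ in $B_{i-1}^-$.
So either $r$ is an inneighbour of $v$ there, or $v$ has at least $k/2$ distinct inneighbours in $V$.
The same holds for the outneighbours of $v$ in $B_{i-1}^+$.
By \ref{F3}, failure is declared in round $i$ with probability at most $2n\cdot2^{1-k/2}$.
Since $\ell_i(v)$ is nondecreasing in $i$, it follows that
\begin{equation}\label{eq:fail}
\mathbb P[\text{failure is declared, and }\ell_T(v)\leq k/2\text{ for all }v\in V]\leq4nT2^{-k/2}\leq48n^{-96}.
\end{equation}

\smallskip\noindent\textbf{Step 3: the remaining edges.}
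The bounds in \eqref{eq:empty}, \eqref{eq:load} and \eqref{eq:fail} add up to less than $1$.
So there is an outcome in which no failure is declared and $H_T$ has no edges.
In this outcome, the root cycles that we have set aside are edge-disjoint and cover all edges of $G$ except those of $B_T^-\cup B_T^+$.
Hence $B_T^-\cup B_T^+$ is Eulerian and can be decomposed into cycles.
By \eqref{eq:acyclic}, these are all root cycles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
Combine Lemmas~\ref{lem:find} and~\ref{lem:use}.
\end{proof}

\section{Path decompositions of random digraphs}\label{sec:random}

We now deduce Theorem~\ref{thm:random} from Theorem~\ref{thm:cut}.
Let $\tau\coloneqq10^4\log n$, and call a vertex $v$ \emph{heavy} if $|\ex_D(v)|\geq4\tau$ and \emph{light} otherwise.
It suffices to show that, in every set $X$ with $\partial_D(X)<\tau|X|$, at least a quarter of the vertices are heavy.
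The degrees may vary greatly, so it is not enough that most neighbours of each vertex are heavy.
We therefore work with small groups of vertices that have a common neighbour.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We take $C$ large enough for the estimates below.
Let $V\coloneqq V(D)$ and $h\coloneqq\lfloor\sigma^2/40\rfloor$, so that $h\geq\tau$.
For distinct $u,v\in V$, let $q_{uv}=q_{vu}\in[0,1]$ be the variance of $\mathbf 1_{uv\in E(D)}-\mathbf 1_{vu\in E(D)}$.
Then $\sum_{u\neq v}q_{uv}\geq\sigma^2$ for every $v$, and $u$ and $v$ are adjacent in $D$ with probability at least $q_{uv}$.
Fix a red--blue colouring of the pairs of vertices in which, at every vertex, the values $q_{uv}$ of each colour add up to at least $\sigma^2/3$.
By Lemma~\ref{lem:Chernoff}, a random colouring fails to have this property with probability at most $2ne^{-\sigma^2/36}<1$.

First expose $D$ on the red pairs.
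By Lemma~\ref{lem:Chernoff}, with probability at least $1-ne^{-\sigma^2/96}$, every vertex is now adjacent to at least $\sigma^2/4\geq10h$ others.
Condition on such an outcome, and for each $z\in V$ fix a set $L(z)$ of exactly $10h$ of these neighbours.
For each $w\in V$, split $\{z\in V:w\in L(z)\}$ into sets of size $h$, which we call the \emph{blocks} of $w$, and fewer than $h$ leftover vertices.
There are at most $10n$ blocks in total.

Next expose the blue pairs.
Let $U$ be a subset of a block, and condition also on the pairs inside $U$.
The excesses of the vertices of $U$ are then independent.
Each of them is a constant plus a sum of independent variables with values in $[-1,1]$, whose total variance is at least $\sigma^2/3-h\geq\sigma^2/4$.
By Lemma~\ref{lem:BE}, each vertex of $U$ is light with probability at most $2K(8\tau+1)/\sigma\leq1/64$.
So all vertices of $U$ are light with probability at most $64^{-|U|}$.
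It follows that a given block has at least $h/2$ light vertices with probability at most $2^h64^{-h/2}=4^{-h}$.
Altogether, with probability at least
\[
1-ne^{-\sigma^2/96}-10n4^{-h}\geq1-e^{-\sigma^2/100},
\]
the blocks are defined and each of them has at least $h/2$ heavy vertices.
We show that $D$ then satisfies the hypothesis of Theorem~\ref{thm:cut}.

Let $X\subseteq V$.
We may assume that $\partial_D(X)<\tau|X|\leq h|X|$.
There are $10h|X|$ pairs $(z,w)$ with $z\in X$ and $w\in L(z)$.
At most $h|X|$ of them have $w\notin X$, and at most $h|X|$ of them have $w\in X$ with $z$ a leftover vertex of $w$.
So the vertices of $X$ have at least $8|X|$ blocks between them.
These blocks give at least $4h|X|$ pairs $(z,w)$ with $w\in X\cap L(z)$ and $z$ heavy, and at most $\partial_D(X)\leq h|X|$ of these pairs have $z\notin X$.
Each $z$ is the first entry of at most $10h$ pairs.
Hence $X$ contains at least $3|X|/10$ heavy vertices, and $\bd_D(X)\geq4\tau\cdot3|X|/10\geq\tau|X|$.
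\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:cut} shows that a digraph can fail to be consistent only if some vertex set $X$ has boundary $O(|X|\log n)$.
We do not know whether the logarithm is needed, and we expect that it is not.

\begin{conjecture}\label{conj:constant}
There is a constant $C$ such that every digraph $D$ with $\bd_D(X)\geq C|X|$ for all $X\subseteq V(D)$ is consistent.
\end{conjecture}

Our argument uses the logarithm in three ways: to sample the flows in Lemma~\ref{lem:sampling}, to keep the number of paths ending at each vertex within the reserve while all edges are covered, and to ensure that no vertex is blocked.
Removing it would therefore require new ideas at each of these points.
Even Conjecture~\ref{conj:constant} would not settle Conjecture~\ref{conj:Pullman}, in which every vertex may have excess $\pm1$ and the paths may all have to be Hamiltonian.

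In Theorem~\ref{thm:random}, on the other hand, the variance must grow with $n$.
Take a disjoint union of complete graphs of odd order $m\leq\sqrt{\log n}$, with $m\geq3$.
In a random orientation, with high probability one of the components is Eulerian, and the digraph is then not consistent.
The right threshold for $\sigma^2$ therefore lies between $\sqrt{\log n}$ and $\log^2n$, up to constant factors, and we leave its determination open.

\end{document}
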